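# Exact Random-Field Ising Description of an Ideal Glass Transition by Random Pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinning a fraction $c$ of the particles of a supercooled liquid is predicted to produce a line of ideal glass transitions governed by the random field Ising model (RFIM). In finite dimensions this prediction rests on approximations. We construct a translation-invariant, short-range lattice liquid, without quenched disorder, for which it is exact when the number of local states is large. At every temperature and every $c$, and sample by sample, the overlap field is a ground state of an RFIM whose fields are the pins and the thermal defects of the reference configuration. The entropy is given by the ground-state energy, so the glass line ends precisely at the zero-temperature transition point of this RFIM. The correspondence extends to activated dynamics: on each exponential time scale the overlap field is a definite metastable state of the same RFIM. We then derive the location of the line and, at low temperature in dimension $d\ge3$, the divergence of length and time scales along it.

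---

Whether the slowing down of supercooled liquids reflects a thermodynamic transition is hard to decide, because equilibrium is lost long before that transition could be reached. Cammarota and Biroli [1] proposed to induce it by freezing particles of an equilibrium configuration. Within random first-order transition theory [2], they found a line $c_K(T)$ of ideal glass transitions. Using an approximate real-space renormalization group [1, 3], they argued that the line ends at a zero-temperature RFIM critical point. They also predicted $l_{PS}\sim(c_K-c)^{-1}$ for the point-to-set length and, assuming Arrhenius relaxation, $\log\tau\sim(c_K-c)^{-(d-1)}$.

The link with the RFIM has since been supported by replica field theory [4, 5] and by effective Ising descriptions of the overlap [6, 7]. The latter were derived for mean-field models and extended approximately to finite dimensions. Simulations give evidence for the pinning transition [8], and for RFIM criticality in the related problem of coupled replicas [9]. We know of no published finite-dimensional glass model for which the link is exact, either for the statics or for activated relaxation.

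Here we provide one. We first give the counting argument behind the mapping and define the model. We then solve the statics and obtain the phase diagram, solve the dynamics, and derive the critical properties. The two mappings require neither weak disorder nor low temperature, and so they hold at the endpoint too. Their only large parameter is the number $q=2^M$ of local states, as in finite-dimensional random energy models [10].

**General Arguments.** Take a cube $\Lambda\subset\mathbb Z^d$ with $N=L^d$ sites, and view each site as a cubic tile. Its $2d$ faces, which are the lattice bonds at that site, carry colors $\sigma_e$ in the field $\mathbb F$ with $q$ elements. Adjacent tiles share the color of their common face. Each tile has a label: it is *bound*, with energy $-1$, or a *defect*, with energy $0$. It can be bound only if its colors $\sigma_x\in\mathbb F^{2d}$ form a favored structure,
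$$H_x\sigma_x=0,$$
where $H_x$ is a $d\times2d$ matrix specified below.

From an equilibrium reference configuration we freeze the labels and colors of a set $P$ of tiles, each chosen independently with probability $c$. Let $D$ be the set of unpinned defects of the reference. In a *cavity* the boundary faces are also frozen, and we count the outer neighbors of $\Lambda$ as members of $P$. In a *free box* we count them as permanent members of $D$.

Which regions can rearrange? Call $S$ *admissible* if $D\subset S$ and $S\cap P=\emptyset$. A face is *inner* to $S$ if both its ends lie in $S$, and belongs to $\partial S$ if exactly one does. A rearrangement of $S$ can use its $I(S)$ inner faces and must respect $d|S\setminus D|$ equations. Its cost, in units of $\ln q$, should therefore be
$$E(S)=d|S\setminus D|-I(S)=\tfrac12|\partial S|+\text{const}.\tag{1}$$
In a cavity the constant is $-d|D|$.

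With spins down on $S$ and up elsewhere, Eq. 1 is a nearest-neighbor RFIM. Its independent fields are $+\infty$ with probability $c$, $-\infty$ on $D$, and $0$ otherwise. The energy is integer-valued, changes by at most $d$ in a spin flip, and is submodular:
$$E(A\cup S)+E(A\cap S)\le E(A)+E(S).\tag{2}$$
Hence there are a smallest and a largest ground state, $S_{\min}(D)$ and $S_{\max}(D)$. Both grow when pins are removed or defects are added.

This counting is not yet a derivation. Defects appear and disappear in the pinned liquid, so it is not evident that those of the reference act as quenched fields. We now show that they do.

**Construction of the Liquid.** Assemble the $dN$ equations into one matrix, whose columns are the faces. Call the cube *generic* if a square submatrix is invertible whenever its rows can be matched one-to-one to its columns, each equation to a face of its own tile.

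Genericity can be obtained without disorder by using the automorphism $\varphi(u)=u^2$ of $\mathbb F$, as in Gabidulin codes [11]. Let $\ell_M=\lfloor(M/(3d+2))^{1/d}\rfloor\ge2$, and for a single matrix $H$ set
$$H_x=\varphi^{n(x)}(H),\qquad n(x)=x_1+\ell_Mx_2+\dots+\ell_M^{d-1}x_d .$$
Relabel the colors on the $d$ forward faces of $x$ by $\varphi^{-n(x)}$. The equation at $x$ then has matrix $H$, with the backward color in direction $i$ read through the fixed permutation $\varphi^{-n(e_i)}$. The model is thus translation invariant.

We can choose $H$ so that all cubes of side at most $\ell_M$ are generic. In $\{0,\dots,\ell_M-1\}^d$, the $n(x)$ are the distinct integers $0,\dots,N-1$. By uniqueness of binary expansions, different matchings contribute different monomials in the entries of $H$ to a determinant. Each of the at most $2^{3dN}$ relevant determinants is therefore a nonzero polynomial of degree less than $d2^N$. Their product has degree less than $q$, so it is nonzero at some $H$. Translating the cube applies a power of $\varphi$ to all entries, which preserves ranks.

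In particular, the block of $H_x$ acting on the forward faces is invertible. In any volume the system is then block triangular, and *before pinning all equations are independent*. Each bound tile contributes a factor $a=e^{1/T}$ and divides the number of colorings by $q^d$. The labels are therefore independent, with defect probability
$$p=\frac1{1+a\,q^{-d}} .$$
Given the labels, the coloring is uniform among the solutions, and the vectors $H_x\sigma_x$ at the defects are independent and uniform. The free energy of the unpinned liquid is analytic at all $T>0$. We use $p\in(0,1)$, which increases with $T$, as the temperature variable, and keep it fixed when $M\to\infty$.

The equilibrium measure also exists at $M=\infty$. Let $\mathbb F$ be the field of rational functions over $\mathbb F_2$ with one indeterminate for each entry of each $H_x$. Lattice shifts of the indeterminates replace $\varphi$. A color is an additive map $\sigma:\mathbb F\to\mathbb F_2$, that is, an infinite string of bits, with $(\lambda\sigma)(u)=\sigma(\lambda u)$. Labels are independent as above, and "uniform" means Haar measure. A $k$-dimensional solution space is parametrized by $k$ independent colors, and a nonzero linear form vanishes with probability zero. All cubes are generic, and the static arguments below apply with $1/q=0$.

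**Exact Solution of the Statics.** Let $K(D)$ be the space of color differences $\delta$ that vanish on the frozen faces and obey $H_x\delta_x=0$ at all unpinned $x\notin D$. In a generic cube, for arbitrary $P$ and $D$:

(a) $\dim K(D)=-\min E$.

(b) The coordinate $\delta_e$ is not identically zero on $K(D)$ if and only if $e$ is inner to $S_{\min}$.

(c) An unpinned tile $x\notin D$ takes part in a linear relation among these equations if and only if $x\notin S_{\max}$.

These facts are a form of the classical theory of generic ranks [12]. The rank equals the size of a maximum matching between equations and unfrozen faces. By the deficiency form of Hall's theorem, the number of unmatched faces is the maximum, over sets $J$ of unfrozen faces, of $|J|$ minus the number of equations touching $J$. Given $J$, let $S$ consist of $D$ and the ends of $J$. Conversely, given $S$, let $J$ be its inner faces. The maximum is therefore $\max_S[I(S)-d|S\setminus D|]$, which is (a).

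Imposing $\delta_e=0$ deletes a column, and lowers $I(S)$ by one when $e$ is inner to $S$. The dimension drops exactly when $e$ is inner to every ground state, which is (b). Finally, $x$ takes part in no relation exactly when deleting its equations raises the dimension by $d$. By (a), applied to $D\cup\{x\}$, this happens exactly when some ground state contains $x$, which is (c).

**Result 1.** *In a generic cube, fix any $P$. Draw a reference configuration, and then a second configuration from the pinned Boltzmann measure. Let $D$ and $D'$ be their sets of unpinned defects. The following description is correct within total variation distance $(2^{N+1}+2dN)/q$, and exactly at $M=\infty$.*

*(i) $D'$ is an independent copy of $D$, conditioned on $S_{\max}(D')=S_{\max}(D)$.*

*(ii) The two colorings differ precisely on the inner faces of $S_{\min}(D\cup D')$. This set is a ground state of the RFIM with fields $(P,D)$.*

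The main point of the proof is that the frozen colors determine $U=S_{\max}(D)$. Fix the labels of the pins and call $y$ the list of frozen colors. Given $D$, $y$ is uniform on the linear space $\Omega_D$ of lists that extend to an allowed coloring. Apart from the equations of the pinned tiles, $\Omega_D$ is defined by the compatibility conditions that come from linear relations. By (c), these involve only tiles outside $U$. Thus $\Omega_D=\Omega_U$, and $y$ is independent of $D$ given $U$.

Let $U'=S_{\max}(D')$ for some other $D'$. If $U\subset U'$, then $\Omega_U\subset\Omega_{U'}$. Otherwise pick $x\in U\setminus U'$. By (c), there is a form $\sum_z\lambda_z\cdot H_z\sigma_z$ with $\lambda_x\ne0$ that depends only on $y$ and vanishes on $\Omega_{U'}$. By independence of the equations before pinning, some coloring violates only the equations at $x$ and makes this form nonzero. Its frozen part lies in $\Omega_U\setminus\Omega_{U'}$. A uniform $y\in\Omega_U$ therefore lies in $\Omega_{U'}$ with probability at most $1/q$.

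Consequently, except with probability $2^N/q$, $U$ is the smallest of the sets $U'$ for which $y\in\Omega_{U'}$. The second configuration has the same joint law with $y$ as the reference. The two thus have the same $U$, except with probability $2^{N+1}/q$. At this cost we may draw the second configuration conditionally on both $y$ and $U$. Since $y$ is independent of the defects given $U$, we obtain (i).

Given $D$ and $D'$, the pair $(\sigma,\sigma')$ is now uniform on the linear space of allowed pairs that agree on the frozen faces. Its difference $\delta=\sigma'-\sigma$ lies in $K(D\cup D')$. Every element of this space occurs: by independence of the equations we can solve $H_x\sigma_x=0$ at the bound tiles of the reference, together with $H_x\sigma_x=-H_x\delta_x$ on $D\setminus D'$. Hence $\delta$ is uniform on $K(D\cup D')$. By (b), it vanishes off the inner faces of $S_{\min}(D\cup D')$, and on each of them it vanishes with probability $1/q$. There are at most $2dN$ faces.

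Finally, $U$ contains $D\cup D'$ and minimizes $|\partial S|$ among all sets admissible for $D$. Every ground state for $D\cup D'$ therefore has the same area as $U$, and is a ground state for $D$. This proves (ii). ∎

**Phase Diagram and Critical Endpoint.** Let $\Sigma_M(p,c)$ be the mean entropy per site of the pinned liquid, in units of $\ln q$, for $L\to\infty$. Let $\mathcal A(p,c)$ be the limit of $\mathbb E\min|\partial S|/N$. It is the ground-state energy density of the RFIM, or equivalently the area per site of the minimal surface separating pins from defects. Then
$$|\Sigma_M-\Sigma|\le\frac d{\ell_M}+\frac1M,\qquad \Sigma(p,c)=d(1-c)p-\tfrac12\mathcal A(p,c),\tag{3}$$
where $\Sigma_M$ may be any limit point.

Indeed, the entropy is $\mathbb E\dim K(D)$ plus the conditional entropy of the labels, which is at most $N/M$. Divide the system into cubes of side $\ell$ and freeze the faces between them. This lowers $\dim K$ by at most $d/\ell$ per site and splits $K$ into cavity contributions. The same is true of $-\min E$, which also shows that $\mathcal A$ exists and is independent of the boundary condition. For $\ell=\ell_M$ the cavity contributions coincide by (a). This gives Eq. 3, and shows that the limits $L\to\infty$ and $M\to\infty$ commute for the entropy.

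*The singularities of $\Sigma$ in the whole $(p,c)$ plane, and their exponents, are thus those of the RFIM ground-state energy.* The fields are symmetric when $c=(1-c)p$, that is, on the line
$$c_K=\frac p{1+p}.\tag{4}$$
Along this line the temperature sets the strength of the disorder. The distance $\Delta=c_K-c$ is the symmetry-breaking field, since the density of defects exceeds that of pins by $(1+p)\Delta$. Coexistence of liquid and glass, signaled by a kink of $\Sigma$, is coexistence of the two ferromagnetic phases.

Equation 4 makes exact the estimate $c_K\simeq s_c/Y$ of ref. 1, where $s_c=\Sigma(p,0)$ and $Y=-\partial_c\Sigma(p,0^+)$ is the entropy lost per pin. Enclosing each pin gives $\mathcal A\le2dc$. On each lattice line, the surface must separate consecutive nonzero fields of opposite sign, so $\mathcal A\ge2dc\,c'/(c+c')$ with $c'=(1-c)p$. Hence $s_c=dp$, $Y=d(1+p)$, and $c_K=s_c/Y$.

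The coexistence line terminates. If $(1-c)(1-p)<1/(2d-1)$, comparison with a branching process shows that the size of a cluster of zero-field sites has an exponential tail. The minimization decouples over these clusters. Then $\mathcal A$ is a sum over finite clusters with weights polynomial in $p$ and $c$, which converges uniformly in a small complex neighborhood and is analytic. On the line (4) the condition reads $p>1-1/d$.

We show below that for $d\ge3$ there is a kink for all $p\le p_0(d)$. The endpoint $p_h$, defined as the supremum of the $p$ with a kink at $c_K$, therefore obeys
$$0<p_0\le p_h\le1-1/d .$$
By Eq. 3, *it is exactly the disorder-driven, zero-temperature transition point of the RFIM (1)*. By Result 1, the overlap field at that point is a ground state of this model. In $d=3$, simulations with Gaussian fields give $\nu\simeq1.37$ and $\theta\simeq1.49$ [13]. Using these numbers here relies on universality among field distributions, which is supported numerically [14] but not proved.

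**Exact Solution of the Activated Dynamics.** We use heat-bath dynamics, in which each unfrozen color and each unpinned label is resampled at rate one. A face can change only if both its ends are defects, and a bound tile unbinds at rate $1/(1+a)\asymp q^{-d}$. The dynamics starts from the reference, and so is in equilibrium.

We need the metastable states of the RFIM. A *step* links admissible sets $A$ and $A\cup\{x\}$, in either direction, and its *base* is the smaller set $A$. Fix $b>0$. The *valley* of $S$ consists of the sets reachable from $S$, through supersets of $S$, by steps whose base has energy less than $E(S)+b$. Call $S$ *$b$-stable* if its valley contains no set of lower energy. We show below that there is a smallest $b$-stable set, $S_b$.

Let $X(t)$ be the set of sites that are unpinned defects at time $0$ or at time $t$, or that touch a face whose colors at these two times differ. All changed faces are inner to $X(t)$.

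**Result 2.** *Fix $\Lambda$, $p$, $P$, $D$ and a non-integer $b>0$, and set $t=q^{d+b}$. With probability tending to one as $M\to\infty$, every inner face of $S_b$ has changed color at time $t$, and $X(t)$ lies in the valley of $S_b$ and has energy $E(S_b)$.*

Up to degenerate minima, the overlap field at time $q^{d+b}$ is therefore the first RFIM state protected by barriers larger than $b$. The proof has three parts. Throughout it, $C$ denotes constants independent of $q$.

*The state $S_b$.* We use an uncrossing argument of the kind familiar from graph searching [15]. Let $K_A$ be the subspace of $K(D)$ supported on the inner faces of an admissible set $A$. Let $A^\circ$ be the smallest minimizer of $E$ among admissible subsets of $A$. Pinning all sites outside $A$ in (a) gives $\dim K_A=-E(A^\circ)$. Hence
$$\rho(A)=E(A)-E(A^\circ)$$
is the number of equations of $A\setminus D$ minus their rank on the inner faces of $A$.

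Call a step *open* if its base has $\rho<b$, and let $\mathcal V$ be the family of sets joined to $D$ by open steps. For any admissible $S$, Eq. 2 gives
$$E(A\cup S)-E(S)\le E(A)-E(A\cap S)\le\rho(A).\tag{5}$$
Taking the union of an open path with $S$, we see that $A\cup S$ lies in the valley of $S$ whenever $A\in\mathcal V$.

Choose $A_0\in\mathcal V$ with $E(A_0^\circ)$ minimal, and define $S_b=A_0^\circ$. Any superset $A$ of $S_b$ that is contained in a member of $\mathcal V$ has $\rho(A)=E(A)-E(S_b)$. So a step of the valley of $S_b$ with one end in $\mathcal V$ is open. This valley is connected and contains $A_0$, so it lies in $\mathcal V$. In particular, $S_b\in\mathcal V$ and $S_b$ is $b$-stable.

If $S$ is any $b$-stable set, then $E(S_b\cup S)\ge E(S)$. Equation 2 gives $E(S_b\cap S)\le E(S_b)$, which forces $S_b\subset S$. Thus $S_b$ is the smallest $b$-stable set. Similarly, for $A\in\mathcal V$ we have $A\cup S_b\in\mathcal V$, so $E(A^\circ\cup S_b)\ge E(S_b)$, and Eq. 2 gives
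$$A^\circ\subset S_b\qquad(A\in\mathcal V).\tag{6}$$

*The system does not leave the valley.* Write the initial coloring as $\sigma+\delta_0$, where $\sigma$ is in equilibrium given $D$ and $\delta_0$ is independent and uniform on $K_{S_b}$. The set $Z(t)=X(t)\cup S_b$ is the same whether changes are measured from $\sigma$ or from $\sigma+\delta_0$. In this part we measure them from $\sigma$.

Let $W$ be the Boltzmann weight of the pinned system, normalized to one on the initial configuration. Given $\sigma$, the initial law is at most $q^{E(S_b)}W$. Since $W$ is stationary, this bound holds at all times.

Consider the configurations $\sigma+\delta$ with given defect set $D'$ and given $X$. Three factors determine their mean total weight.

1. Each has weight $a^{|D\setminus D'|-|D'\setminus D|}$.
2. For fixed $\delta$, the equations on $D\setminus D'$ hold with probability $q^{-d|D\setminus D'|}$ over $\sigma$.
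3. The difference $\delta$ lies in $K(D\cup D')$, is supported on inner faces of $X$, and touches every site of $X\setminus(D\cup D')$. By (b), with the sites outside $X$ pinned, this is possible only if $X$ is itself the smallest minimizer. By (a), there are then at most $q^{I(X)-d|X\setminus(D\cup D')|}$ choices.

The product is at most $Cq^{-E(X)}$. Since $E(X\cap S_b)\ge E(S_b)$, Eq. 2 gives $E(X)\ge E(X\cup S_b)$. Summing over $D'$ and $X$, the mean weight of $\{Z=A\}$ is at most $Cq^{-E(A)}$. At all times $s$, therefore,
$$\mathbb P(Z(s)=A)\le Cq^{E(S_b)-E(A)}.\tag{7}$$

Color changes leave $Z$ unchanged, because both ends of the face are defects. So $Z$ moves by single steps, and it can pass from $A$ to $A\cup\{x\}$ only when $x$ unbinds. By detailed balance, the stationary flux is the same in the two directions. The expected number of crossings of this step before time $t$ is thus at most $Ct\,q^{-d}q^{E(S_b)-E(A)}$, which vanishes if $E(A)-E(S_b)>b$. Hence $Z$ stays in the valley, and Eq. 7 gives $E(Z(t))=E(S_b)$.

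*The inner faces of $S_b$ relax.* We use comparison along paths [16]. Let $\mu$ be the equilibrium measure with only the labels of the pins fixed. The pinned dynamics, with rates $w$, is reversible for $\mu$. Fix an inner face $e$ of $S_b$, and let $g(\xi)\in\mathbb R^q$ be the law of its color at time $t$ when the initial configuration is $\xi$. At time zero this vector has Euclidean norm one, so the spectral theorem gives
$$\sum_{\xi,\xi'}\mu(\xi)\,w(\xi\to\xi')\,|g(\xi')-g(\xi)|^2\le1/t.\tag{8}$$

Draw the reference $\xi$ and, independently, a new uniform color for each face. Let $\xi_A$ have defect set $A$, the new colors on the inner faces of $A$, and the reference colors elsewhere. Its coloring is uniform on the sum of two spaces: the colorings allowed with defects $D$, and all colorings supported on inner faces of $A$. By the rank interpretation of $\rho$, this sum has codimension $\rho(A)$ among the colorings allowed with defects $A$. The law of $\xi_A$ is therefore at most $Cq^{\rho(A)}\mu$.

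To go from $\xi_A$ to $\xi_{A\cup\{x\}}$, unbind $x$ and then recolor at most $2d$ faces. Unbinding has rate $1/(1+a)$ and multiplies the density relative to $\mu$ by $a$. Recoloring is a heat-bath move and preserves the density bound. For each move, the joint law of the two configurations is thus at most $Cq^{\rho(A)+d}\mu w$. By Eq. 8,
$$\mathbb E|g(\xi_{A\cup\{x\}})-g(\xi_A)|^2\le Cq^{\rho(A)-b},$$
which vanishes for an open step. Passing from $\xi$ to $\xi_D$ needs only recolorings, and costs at most $C/t$. Since $S_b\in\mathcal V$, we obtain $\mathbb E|g(\xi)-g(\xi_{S_b})|\to0$.

Adding a uniform element of $K_{S_b}$ to the reference preserves its law and leaves $\xi_{S_b}$ unchanged. By (b), it randomizes the reference color of $e$. This color is therefore uniform and independent of $\xi_{S_b}$. The probability of finding it again at time $t$ is $1/q+o(1)$.

Finally, each site of $S_b\setminus D$ has an inner face, since otherwise removing it would lower $E$. Hence $X(t)\supset S_b$, and $X(t)=Z(t)$. ∎

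**Critical Properties Along the Glass Line.** Let $Q$ be the mean fraction of faces that have their reference color. We take $M=\infty$ for the statics, and $M\to\infty$ at fixed $L$ for the dynamics. From now on $C$ and $\kappa$ are positive constants depending only on $d$.

**Result 3.** *Let $d\ge3$ and $0<p\le p_0(d)$.*

*(i) $\Sigma$ has a kink at $c_K$. For large $L$ and either boundary condition, $Q\le1/4$ if $c<c_K$, and $Q\ge3/4$ if $c>c_K$.*

*(ii) In a cavity with $\Delta=c_K-c>0$, one has $Q\ge3/4$ for $L\le1/(12\Delta)$, and $Q\le1/4$ for $L\ge C/\Delta$.*

*(iii) In a cavity with $\Delta>0$ small and $C/\Delta\le L\le\exp(\kappa\Delta^{2-d})$, the overlap at time $q^{d+b}$ is at least $3/4$ for $b\le\kappa\Delta^{1-d}$, and at most $1/4$ for $b\ge C\Delta^{1-d}$.*

In this sense,
$$l_{PS}\asymp(c_K-c)^{-1},\qquad \frac{\ln\tau}{\ln q}\asymp(c_K-c)^{-(d-1)}.$$
By Results 1 and 2, only estimates on the RFIM are needed.

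*Lower bounds.* We adapt the argument of Ding and Zhuang [17], which flips spins and fields together. We add an asymmetry and a restriction on droplet sizes.

Work in a cavity with $\Delta\ge0$. Generate the fields $h$ in two stages. First select a set $R$ of defects with density $r=(1+p)\Delta$. Then make each other site a pin or a defect, with probability $c/(1-r)$ each. Let $h^\Gamma$ be obtained by exchanging pins and defects in $\Gamma\setminus R$.

A *hull* of $S$ is a connected component of $S$ with its holes filled. Let $\mathcal F$ be the family of all subsets of $\Lambda$ whose hulls have volume at most $V=(12\Delta)^{-d}$. Define
$$\tilde E(S)=\tfrac12|\partial S|+(d+1)\big(|S\cap P|+|D\setminus S|\big),\qquad G(h)=\min_{\mathcal F}\tilde E .$$
On admissible sets, $\tilde E$ and $E$ differ by a constant. Flipping a spin that violates its field strictly lowers $\tilde E$.

Let $\Gamma$ be a hull of $S\in\mathcal F$. Flipping all spins in $\Gamma$ erases $\partial\Gamma$ and keeps the set in $\mathcal F$. Therefore
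$$G(h^\Gamma)\le\tilde E(S)-\tfrac12|\partial\Gamma|+(d+1)|\Gamma\cap R|.$$
Put
$$\Phi_\Gamma=G(h)-G(h^\Gamma)+(d+1)\big(|\Gamma\cap R|-r|\Gamma|\big),$$
and call $\Gamma$ *bad* if $\Phi_\Gamma>|\partial\Gamma|/8$. The isoperimetric inequality $|\partial\Gamma|\ge2d|\Gamma|^{1-1/d}$ and the choice of $V$ give $(d+1)r|\Gamma|\le|\partial\Gamma|/8$. Hence, unless $\Gamma$ is bad,
$$\tilde E(S)\ge G(h)+\tfrac14|\partial\Gamma|.\tag{9}$$

To show that bad hulls are rare, condition on $R$ and on the fields outside $\Gamma\triangle\Gamma'$. By symmetry, $G(h^{\Gamma'})-G(h^\Gamma)$ has mean zero. Reveal the remaining fields one at a time. Each martingale increment $\zeta$ has range at most $k=2(d+1)$ and takes a single value with probability at least $1-4p$. Thus
$$\mathbb Ee^{\lambda\zeta}\le\min\{e^{|\lambda|k},\ 1+2p\lambda^2k^2e^{|\lambda|k}\}\le\exp\frac{2\lambda^2k^2}{\ln(1/4p)} .$$
The last inequality follows by separating the cases in which $|\lambda|k$ is above or below $\frac12\ln(1/4p)$. The same bound applies to the terms coming from $R$. Consequently
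$$\mathbb P(|\Phi_\Gamma-\Phi_{\Gamma'}|\ge\lambda)\le2e^{-\lambda^2/(\epsilon^2|\Gamma\triangle\Gamma'|)},\qquad\epsilon^2=C/\ln(1/p).$$

We now use two known estimates. Consider the connected sets $\Gamma\ni x$ with connected complement and $|\partial\Gamma|=m$. For $d\ge3$, the expected maximum over these sets of a sum of independent unit Gaussians on $\Gamma$ is at most $Cm$ [17, 18]. Talagrand's majorizing measure theorem and the chaining tail bound [19] transfer this to any process with the increments above and $\Phi_\emptyset=0$. They give $\max\Phi_\Gamma\le C\epsilon(m+u\max|\Gamma|^{1/2})$ with probability at least $1-2e^{-u^2}$. Since $|\Gamma|\le m^{d/(d-1)}$,
$$\mathbb P(\text{some such }\Gamma\text{ is bad})\le2\exp\big(-\kappa\,m^{(d-2)/(d-1)}/\epsilon^2\big).\tag{10}$$

Summing over $m$, a given site lies in a bad hull with probability at most $\eta(p)$, where $\eta\to0$ as $p\to0$. By Eq. 9, it then belongs to some minimizer of $\tilde E$ on $\mathcal F$ with probability at most $\eta$. If $L\le1/(12\Delta)$, the restriction is void, the minimizers are the ground states, and $Q\ge1-\eta$. This proves the first half of (ii), and it covers all $L$ when $\Delta=0$.

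For the dynamics, put $m_0=V^{1-1/d}-1$, and call a set *small* if all its hulls have area less than $m_0$. A set obtained from a small one by one flip lies in $\mathcal F$. Indeed, removing a site shrinks the hulls. Adding one merges at most $2d$ components into a hull of area at most $2d(m_0+1)$, and hence of volume at most $V$.

For $L\le\exp(\kappa\Delta^{2-d})$, Eq. 10 shows that, with probability tending to one as $\Delta\to0$, no bad hull has area $m_0$ or more. On this event, any minimizer $S^*$ on $\mathcal F$ is small by Eq. 9. It is also admissible, since correcting a violated field would lower $\tilde E$ within $\mathcal F$. A step leading out of the small sets has base energy at least $E(S^*)+m_0/4-d$, again by Eq. 9. For $b\le m_0/4-d$, the valley of $S^*$ therefore lies in $\mathcal F$.

By Result 2, $X(t)\in\mathcal V$ and $\rho(X(t))=0$. By Eq. 5, $X(t)\cup S^*$ lies in the valley of $S^*$ and has no larger energy. It is thus another minimizer on $\mathcal F$. So a given site lies in $X(t)$ with probability at most $\eta+o(1)$, which proves the first half of (iii).

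*Upper bounds.* We use a sum rule analogous to the area theorem of coding theory [20]. Label the cavity by $+$ and the free box by $-$. Let $f^\pm(c)$ be the mean fraction of faces that are not inner to $S_{\min}$. Both functions increase with $c$, and $Q\le f^\pm$.

Let $j_x^\pm$ be the dimension of the projection of $K^\pm$ on the faces of $x$, when $x$ is left unpinned. This is the dimension lost by pinning $x$, so
$$-\partial_c\,\mathbb E\dim K^\pm=\sum_x\mathbb Ej_x^\pm .\tag{11}$$
The space $K^+$ is contained in $K^-$, with codimension at most $2dL^{d-1}$. By (b), a face inner to $S^-_{\min}$ but not to $S^+_{\min}$ has an end with $j_x^->j_x^+$. Each site has $2d$ faces, and there are at least $dL^d$ faces in all. Integrating Eq. 11 therefore gives $\int_0^1(f^+-f^-)\,dc\le4d/L$.

At $c_K$, exchanging pins and defects maps the free box onto the cavity. The estimate for $\Delta=0$ then gives $f^-(c_K)\le2\eta$. Restricting the integral to $[c,c_K]$ and using monotonicity, we find
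$$f^-(c)\le f^+(c)\le2\eta+\frac{4d}{L\Delta}.\tag{12}$$
This completes (ii), and proves the bound on $Q$ in (i) for $c<c_K$.

For $c>c_K$, the cavity has $Q\ge1-\eta$ by monotonicity. Exchanging pins and defects turns the free box into a cavity with pin density $c'=(1-c)p<c_K$ and defect density $c\ge(1-c')p$. By Eq. 12, a fraction at least $1-2\eta-o(1)$ of the faces then has both ends outside the original $S_{\max}$. These faces keep their colors.

The kink follows from Eq. 11. Below $c_K$, the free box has $\mathbb Ej_x^-\ge1-2\eta$. Above $c_K$, the cavity has $\mathbb Ej_x^+\le2d\eta/(1-c_K)$. Both have the same limit $\Sigma$, so the slope of $\Sigma$ jumps when $\eta$ is small.

It remains to bound the relaxation time from above. Fill the cavity, up to a small remainder, with cubes $B$ of side $\ell$, a large multiple of $1/\Delta$. Let $S^B$ be the smallest ground state of $B$ viewed as a cavity. By Eq. 12, on average nearly all faces of $B$ are inner to $S^B$.

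Add the sites of $S^B$ to $D$ in lexicographic order. The equations of $S^B\setminus D$ are independent on the inner faces of $S^B$, because a ground state has $\rho=0$. At any stage, at most $d\ell^{d-1}$ of these faces join the sites already added to the rest. Deleting those columns lowers the rank by at most their number, so $\rho\le d\ell^{d-1}$ along the whole path. For $b>d\ell^{d-1}$ we thus have $D\cup S^B\in\mathcal V$. By (b) and Eq. 6, the inner faces of $S^B$ are inner to $S_b$. By Result 2 they have relaxed, which completes (iii). ∎

**Other Pinning Geometries and Self-Induced Disorder.** Results 1 and 2 hold for every fixed set $P$ and in every dimension. A liquid between two frozen walls is therefore mapped onto the RFIM in a slab with up spins on the walls. Pinning on a periodic template gives periodic positive fields.

In both cases the defects of the reference remain as independent random negative fields. The self-induced disorder invoked in refs. 1 and 4–7 thus has an explicit microscopic form in this model, and ordering the pins does not remove it. These defects act as quenched fields even though they are free to disappear. In the statics, this is because the frozen colors determine $S_{\max}(D)$.

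**Conclusions.** We have shown that a short-range liquid without quenched disorder is described, under pinning, by the zero-temperature RFIM. The description covers the overlap field of each sample, the entropy, and the sequence of activated relaxations. Earlier connections [1, 3–7] rely on mean-field limits, replica expansions or approximate renormalization. The present one is an identity, valid over the whole phase diagram and at the endpoint of the glass line. Its closest technical relative is the appearance of minimal cuts and Ising domain walls in random tensor networks of large bond dimension [21].

The results have definite limits. Sharp singularities are established at $M=\infty$. At finite $M$ we have the error bounds of Result 1 and Eq. 3, which do not fix the critical behavior at arbitrarily large scales. The dynamical results take $M\to\infty$ before $L\to\infty$. The unpinned liquid has no Kauzmann transition at positive temperature, so the glass line starts at $p=0$. Finally, we have not proved that the transition at $p_h$ is continuous, nor computed its exponents. For this liquid, these are now questions about the RFIM (1) alone, whose ground states can be computed in polynomial time.
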